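\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FSa}{\mathrm{B}}
\newcommand{\Fa}{\mathrm{A}}
\newcommand{\Mcb}{M_{cb}\Fa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ucal}{\mathcal{U}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{An idempotent theorem for completely bounded multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a locally compact group. We describe all the idempotents of $\Mcb(\Gamma)$, and we determine how far the Cohen--Host theorem extends to this algebra.
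\begin{enumerate}
\item The integer-valued elements of $\Mcb(\Gamma)$ are exactly the integer coefficients of uniformly bounded representations by block triangular integer matrices whose diagonal blocks are permutation representations.
\item If $\norm{\chi_E}_{cb}<2$, then $E$ lies in the open coset ring of $\Gamma$. The constant $2$ is sharp.
\item For discrete $\Gamma$, all idempotents of $\Mcb(\Gamma)$ come from the coset ring if and only if $\Gamma$ has no infinite $L$-set. This holds for some non-amenable groups.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\noindent The idempotents of the Fourier--Stieltjes algebra $\FSa(\Gamma)$ were found by Cohen in 1960 for abelian $\Gamma$, and by Host in 1986 in general.

\begin{theorem}[Cohen \cite{cohen}, Host \cite{host}]\label{CH}
Let $\Gamma$ be a locally compact group. A function $\varphi:\Gamma\to\Z$ belongs to $\FSa(\Gamma)$ if and only if it is a finite signed sum of characteristic functions of open cosets.
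\end{theorem}

This paper concerns the same problem for the algebra $\Mcb(\Gamma)$ of completely bounded multipliers of the Fourier algebra. By \cite{BF,jolissaint}, a function $\varphi$ lies in $\Mcb(\Gamma)$ if and only if
\begin{equation}\label{factorization}
\varphi(x^{-1}y)=\ip{u(x)}{v(y)}\qquad(x,y\in\Gamma)
\end{equation}
for some bounded continuous maps $u,v$ from $\Gamma$ into a Hilbert space. The norm $\norm{\varphi}_{cb}$ is the least value of $\sup\norm{u}\cdot\sup\norm{v}$, and it equals the Schur multiplier norm of the matrix $(\varphi(x^{-1}y))_{x,y}$. For amenable groups $\Mcb(\Gamma)=\FSa(\Gamma)$. For other groups Theorem \ref{CH} may fail in $\Mcb(\Gamma)$, the standard example being the characteristic function of an infinite set of free generators.

Structural results for general groups have concerned small norms. Forrest and Runde \cite{FR} treated norm $1$, and Stan \cite{stan} treated norms below $2/\sqrt3$. Mudge and Pham then reached the bound that Saeki \cite{saeki} had obtained for abelian groups.

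\begin{theorem}[Mudge and Pham \cite{MP}]\label{MPthm}
If $E$ is a nonempty subset of a locally compact group and $\norm{\chi_E}_{cb}<\frac{1+\sqrt2}{2}$, then $E$ is an open coset.
\end{theorem}

When the group is ignored, a complete answer has recently become available; it settles a question of Katavolos and Paulsen \cite{KP}. A $0$--$1$ matrix is \emph{blocky} if its support is a union of rectangles, no two of which share a row or a column. Such a matrix has Schur multiplier norm at most $1$.

\begin{theorem}[Beke, Goh, Hatami, Jaffe and Naylor {\cite[Theorem 3.3]{BGHJN}}]\label{blocky}
An integer matrix of Schur multiplier norm at most $\gamma$ is a signed sum of at most $2^{1000\gamma^4}$ blocky matrices.
\end{theorem}

The index sets here may be arbitrary. This follows from the finite case by compactness, since a $0$--$1$ matrix is blocky exactly when no $2\times2$ submatrix has precisely three ones. Carenini has applied the method of proof equivariantly to recover Theorem \ref{CH} with good bounds; see \cite[Section 4]{BGHJN}. For $\Mcb(\Gamma)$, however, the decomposition cannot in general be made invariant, because a nonzero invariant blocky matrix comes from a coset. The problem is to find the invariant structure that takes the place of cosets.

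We call a representation $\pi$ of $\Gamma$ on $\ell^2(\Omega)$ \emph{layered of depth $r$} if $\Omega$ is a $\Gamma$-set, partitioned into invariant (possibly empty) subsets $\Omega_0,\dots,\Omega_r$, and the following hold:
\begin{itemize}
\item $\sup_g\norm{\pi(g)}<\infty$, and each basis vector $\delta_s$ is fixed by an open subgroup;
\item for $s\in\Omega_j$ and $g\in\Gamma$, the vector $\pi(g)\delta_s-\delta_{gs}$ is a finite integer combination of vectors $\delta_t$ with $t\in\Omega_{j+1}\cup\dots\cup\Omega_r$.
\end{itemize}
An \emph{integer coefficient} of $\pi$ is a function $\ip{\pi(\cdot)\xi}{\eta}$ with $\xi,\eta$ finitely supported and integer-valued. Depth $0$ means that $\pi$ is a permutation representation. Thus Theorem \ref{CH} says that the integer-valued elements of $\FSa(\Gamma)$ are the integer coefficients of layered representations of depth $0$.

Our main result, Theorem \ref{main}, is that \emph{the integer-valued elements of $\Mcb(\Gamma)$ are the integer coefficients of layered representations of arbitrary finite depth}. It holds for every locally compact group, with bounds that depend only on the norm. In particular, every idempotent of $\Mcb(\Gamma)$ is a coefficient of a uniformly bounded representation. For general elements of $\Mcb(\Gamma)$ this is false, already on free groups, by a result of Haagerup (see \cite{pisier05}).

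We also decide when depth $0$ is enough. Theorem \ref{two} shows that it is enough whenever $\norm{\varphi}_{cb}<2$, and that $2$ is the best constant. Theorem \ref{Lsets} identifies the discrete groups on which it is always enough. They form a strictly larger class than the amenable groups.

Layered representations are modelled on the representations that Pytlik and Szwarc \cite{PS} built from trees, and on those that Bo\.zejko and Fendler \cite{BF91} attached to Littlewood functions. The use of ranks and majority votes below is borrowed from stability theory in logic. In particular, Proposition \ref{dichotomy} is in the spirit of the theorem of Hrushovski and Pillay on weakly normal groups \cite{HP}; see \cite{BIT} for the related connection with Fourier--Stieltjes algebras and inverse semigroups.

\section{Idempotents of $\Mcb(\Gamma)$ with arbitrary norm}\label{sec:main}

\noindent Throughout this section $\Gamma$ is a locally compact group and $\varphi\in\Mcb(\Gamma)$ is integer-valued. Put $L=\lceil 2^{1000\norm{\varphi}_{cb}^4}\rceil$. We let $\Gamma$ act on $\Z^\Gamma$ by
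\[
(gq)(z)=q(zg),
\]
and \emph{translates} and \emph{stabilizers} always refer to this action. By \eqref{factorization},
\[
\abs{\varphi(zg)-\varphi(z)}\le\sup\norm{u}\cdot\norm{v(g)-v(e)}.
\]
So $\varphi$, and hence each of its translates, has an open stabilizer.

Apply Theorem \ref{blocky} to the matrix $(\varphi(zg))_{z,g}$. List the rectangles of all the blocky summands as $Z_i\times Y_i$ $(i\in I)$, and put $f_i=\pm\chi_{Z_i}$, with the sign of the corresponding summand. Then each translate of $\varphi$ is a sum of at most $L$ of the $f_i$, and
\begin{equation}\label{sparse}
\text{for each $z\in\Gamma$, at most $L$ indices $i$ have $f_i(z)\neq0$.}
\end{equation}

An \emph{expression} for $q\in\Z^\Gamma$ is a finite multiset $c$ of indices with $\sum_{i\in c}f_i=q$. If $q$ has an expression, its \emph{length} $\abs q$ is the least size of one. Let $\Bcal$ be the set of functions of length at most $L$. For $p,q\in\Bcal$, write $p\preceq q$ if $q-p$ has an expression and
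\[
\abs q=\abs p+\abs{q-p}.
\]
Equivalently, some shortest expression for $q$ contains an expression for $p$. Since length is subadditive, $\preceq$ is a partial order. Its least element is $0$, and $p\prec q$ implies $\abs p<\abs q$.

Neither $\Bcal$ nor its order need be invariant under $\Gamma$, but the following notion is. A set $A\subseteq\Z^\Gamma$ is a \emph{star with centre} $p\notin A$ if, for each $z\in\Gamma$, we have $q(z)=p(z)$ for all but at most $L$ members $q$ of $A$. Subsets of a star are stars with the same centre. If a star has more than $2L$ members, then its centre is unique, being the pointwise median of any $2L+1$ of them. The next lemma says that stars detect the order, up to boundedly many exceptions.

\begin{lemma}\label{stars}
There are integers $N(k)\ge k$ and $m>2L$, depending only on $k$ and $L$ and only on $L$ respectively, with the following properties.
\begin{enumerate}
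\item Let $p_0\in\Bcal$. Any $N(k)$ elements of $\{q\in\Bcal:q\succeq p_0\}$ include a star with $k$ members and a centre $p$ such that $p_0\preceq p\prec q$ for every member $q$. Any infinite subset of $\Bcal$ includes an infinite star whose centre is strictly below all its members.
\item For each $q\in\Bcal$, at most $m$ elements $p$ satisfy $p\preceq q$.
\item If a star in $\Bcal$ has centre $p$, then all but at most $m$ of its members satisfy $q\succ p$. In particular, $p\in\Bcal$ if there are more than $m$ members.
\item If a star in $\Bcal$ has centre $p\in\Bcal$, and $p_0\in\Bcal$ satisfies $p_0\not\preceq p$, then at most $m$ of its members satisfy $q\succeq p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard a multiset as a set, by replacing an index $i$ of multiplicity $t$ with the pairs $(i,1),\dots,(i,t)$. The sunflower lemma of Erd\H{o}s and Rado \cite{ER} gives $N(k)$ such that any $N(k)$ distinct multisets of size at most $L$ include $k$ of the form
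\[
c+c_1,\ \dots,\ c+c_k,
\]
where the $c_j$ are nonempty and no index occurs in two of them. (Take a sunflower with $k+1$ members and discard one, since at most one petal is empty.) Likewise an infinite family includes an infinite family of this form. Put $m=2^LN(2L+1)$.

(i) Fix a shortest expression $c_0$ for $p_0$. Each $q\succeq p_0$ has a shortest expression containing $c_0$, obtained by adding a shortest expression for $q-p_0$. Take a sunflower as above among these expressions. Its kernel $c$ contains $c_0$. Let $p=\sum_{i\in c}f_i$. Every part of a shortest expression is itself shortest, so $p_0\preceq p\prec q$ for each selected $q$. By \eqref{sparse}, at each point at most $L$ of the petals contribute anything. So the selected functions form a star with centre $p$. The infinite case is identical.

(ii) Suppose that $q$ has $N(2L+1)$ shortest expressions, and take a sunflower with $2L+1$ members among them. By \eqref{sparse}, at each point some petal contributes nothing. Hence the kernel is a shorter expression for $q$, which is absurd. So $q$ has fewer than $N(2L+1)$ shortest expressions, and each of them has at most $2^L$ parts.

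(iii) If more than $m$ members fail to satisfy $q\succ p$, apply (i) to them with $p_0=0$ and $k=2L+1$. The centre so obtained is $p$, by uniqueness, and this is a contradiction.

(iv) If more than $m$ members satisfy $q\succeq p_0$, apply (i) to them with $k=2L+1$. The centre is again $p$, so $p_0\preceq p$.
\end{proof}

Let $\Omega$ be the smallest subset of $\Z^\Gamma$ that contains the translates of $\varphi$ and contains the centre of every star with $m+1$ members lying in it. This definition is invariant, so $\Omega$ is a $\Gamma$-set. By Lemma \ref{stars}(iii), $\Omega\subseteq\Bcal$. Every element of $\Omega$ has an open stabilizer, because this property passes to medians.

Put $D_0=\Omega$, and let $D_{j+1}$ be the set of centres of stars with $m+1$ members in $D_j$. These sets are $\Gamma$-invariant and decreasing. Lemma \ref{stars}(iii) gives $\abs q\le L-j$ for $q\in D_j$, so $D_{L+1}=\emptyset$. We define
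\[
\Omega_j=D_j\setminus D_{j+1}\qquad(0\le j\le L),
\]
and say that the points of $\Omega_j$ have \emph{rank} $j$.

Call $f:\Omega\to\Z$ \emph{$n$-regular} if $\abs f\le n$ and, for every star in $\Omega$ with centre $p\in\Omega$, we have $f(q)=f(p)$ for all but at most $n$ members $q$. If $f$ is $n$-regular, then so is $q\mapsto f(gq)$, for every $g\in\Gamma$.

\begin{lemma}\label{basis}
There are sets $V_q\subseteq\Omega$ $(q\in\Omega)$ with the following properties.
\begin{enumerate}
\item If $q$ has rank $j$, then $V_q\cap D_j=\{q\}$.
\item Each point of $\Omega$ lies in at most $m$ of the sets $V_q$.
\item Each $\chi_{V_q}$ is $n_0$-regular, where $n_0$ depends only on $L$.
\item Each $n$-regular function has the form $\sum_q a_q\chi_{V_q}$, with integers $a_q$ satisfying $\sum_q\abs{a_q}\le C(n,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_q=\{s\in\Omega:s\succeq q\}$. By Lemma \ref{stars}(iii) and (iv), $\chi_{U_q}$ is $m$-regular.

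Let $q$ have rank $j$, and let $M_q$ be the set of minimal elements of $\{s\in D_j:s\succ q\}$. We claim that $M_q$ has fewer than $N(m+1)$ elements. Otherwise Lemma \ref{stars}(i) gives a star with $m+1$ members in $M_q$, whose centre $p$ satisfies $q\preceq p\prec s$ for each member $s$. Then $p\in D_{j+1}\subseteq D_j$, and minimality forces $p=q$. This contradicts $q\notin D_{j+1}$.

Now define
\[
V_q=U_q\setminus\bigcup_{s\in M_q}U_s .
\]
Property (i) holds because every $s\in D_j$ with $s\succ q$ lies above an element of $M_q$. Property (ii) follows from Lemma \ref{stars}(ii). Property (iii) holds with $n_0=mN(m+1)$.

For (iv), suppose that $f$ is $n$-regular and vanishes on $D_{j+1}$. Put $k=\max(n,m)+1$. Then $f$ is nonzero at fewer than $N(k)$ points of $D_j$. Indeed, otherwise these points would include a star with $k$ members. Its centre would lie in $D_{j+1}$, where $f$ vanishes, contradicting regularity. The points in question all have rank $j$, so by (i) the function
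\[
f-\sum_{q\in\Omega_j}f(q)\chi_{V_q}
\]
vanishes on $D_j$. By (iii) it is $n'$-regular, where $n'$ depends only on $n$ and $L$. Applying this step for $j=L,L-1,\dots,0$ in turn proves (iv).
\end{proof}

We can now prove the structure theorem. The representation will be the permutation action on $\Omega$, written in the basis dual to the functions $\chi_{V_q}$.

\begin{theorem}\label{main}
Let $\Gamma$ be a locally compact group. For a function $\varphi:\Gamma\to\Z$, the following are equivalent.
\begin{enumerate}
\item $\varphi\in\Mcb(\Gamma)$.
\item $\varphi$ is an integer coefficient $\ip{\pi(\cdot)\xi}{\eta}$ of a layered representation $\pi$.
\item For every $c>1$, $\varphi$ is a coefficient of a strongly continuous representation of $\Gamma$ on a Hilbert space, by operators of norm at most $c$.
\end{enumerate}
In \textup{(ii)}, the depth of $\pi$ and the numbers $\sup_g\norm{\pi(g)}$, $\norm\xi_1$ and $\norm\eta_1$ can all be bounded in terms of $\norm\varphi_{cb}$ alone.
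\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\Z[\Omega]$ be the free abelian group with basis $[p]$ $(p\in\Omega)$, on which $\Gamma$ acts by $g[p]=[gp]$. Functions on $\Omega$ extend linearly to $\Z[\Omega]$. By Lemma \ref{basis}(i), if $p\in V_q$ and $q\ne p$, then $q$ has greater rank than $p$. The equations
\begin{equation}\label{dualbasis}
[p]=\sum_{q\,:\,p\in V_q}b_q\qquad(p\in\Omega)
\end{equation}
therefore define elements $b_p\in\Z[\Omega]$, by downward induction on rank. Each $b_p$ equals $[p]$ plus terms of greater rank, so the $b_p$ form a basis of $\Z[\Omega]$. By \eqref{dualbasis}, the coordinate functional of $b_q$ is $\chi_{V_q}$. By Lemma \ref{basis}(ii) and induction, the coefficients of $b_p$ in the original basis have absolute sum at most $m^L$.

Let $\pi(g)$ be the matrix of $g$ in the new basis, that is,
\[
\pi(g)_{qp}=\chi_{V_q}(gb_p).
\]
By Lemma \ref{basis}(ii), its columns satisfy
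\[
\sum_q\abs{\pi(g)_{qp}}\le m^{L+1}.
\]
To estimate the row $q$, note that $s\mapsto\chi_{V_q}(gs)$ is $n_0$-regular. By Lemma \ref{basis}(iv), it equals $\sum_pa_p\chi_{V_p}$ with $\sum_p\abs{a_p}\le C(n_0,L)$. Evaluation at $b_p$ gives $a_p=\pi(g)_{qp}$. Hence
\[
\sum_p\abs{\pi(g)_{qp}}\le C(n_0,L).
\]
By the Schur test, $\pi$ extends to a uniformly bounded representation on $\ell^2(\Omega)$, where $b_p$ is identified with $\delta_p$. Each $b_p$ has an open stabilizer, being a finite combination of points of $\Omega$. Since the action preserves rank, $gb_p-b_{gp}$ involves only terms of greater rank than $p$. So $\pi$ is layered of depth $L$.

The function $q\mapsto q(e)$ is $L$-regular on $\Omega$, by the definition of a star and because $\abs{q(e)}\le\abs q\le L$. Write it as $\sum_q\eta(q)\chi_{V_q}$, using Lemma \ref{basis}(iv). Let $\xi$ be the coordinate vector of $[\varphi]$, so that $\norm\xi_1\le m$. Then
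\[
\ip{\pi(g)\xi}{\eta}=\sum_q\eta(q)\chi_{V_q}(g\varphi)=(g\varphi)(e)=\varphi(g).
\]
All the bounds depend only on $L$.

(ii)$\Rightarrow$(iii). A layered representation is strongly continuous, since it is uniformly bounded and its basis vectors have open stabilizers. For $0<t<1$, let $\Delta_t$ be multiplication by $t^j$ on $\ell^2(\Omega_j)$. Then $\Delta_t\pi(g)\Delta_t^{-1}$ differs from a permutation matrix by an operator of norm at most $t(r+1)^2\sup_h\norm{\pi(h)}$, where $r$ is the depth. Similar representations have the same coefficients, so it suffices to take $t$ small.

(iii)$\Rightarrow$(i). This is \cite[Theorem 2.2]{DCH}.
\end{proof}

\section{Idempotents of $\Mcb(\Gamma)$ with norm less than $2$}

\noindent We now look for the obstruction to depth $0$. Until Theorem \ref{two}, the group $\Gamma$ is discrete.

Fix a free ultrafilter $\Ucal$ on $\mathbb N$, and write $\lim_n$ for limits along $\Ucal$. Given a sequence $(g_n)$ in $\Gamma$ and a bounded function $\varphi$ on $\Gamma$, put
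\[
\ell_j(\varphi)=\lim_{n_0}\lim_{n_1}\cdots\lim_{n_{2j}}\varphi\bigl(g_{n_0}g_{n_1}^{-1}g_{n_2}\cdots g_{n_{2j-1}}^{-1}g_{n_{2j}}\bigr).
\]
Thus $\ell_0(\varphi)=\lim_n\varphi(g_n)$ and $\ell_1(\varphi)=\lim_l\lim_n\lim_k\varphi(g_lg_n^{-1}g_k)$. The second part of the next lemma is suggested by the formula for the norm of a radial Schur multiplier on a tree of infinite degree \cite{HSS}.

\begin{lemma}\label{triple}
Let $(g_n)$ be any sequence in $\Gamma$.
\begin{enumerate}
\item If $\varphi\in\FSa(\Gamma)$ is integer-valued, then $\ell_0(\varphi)=\ell_1(\varphi)$.
\item If $\varphi\in\Mcb(\Gamma)$, then $2\abs{\ell_0(\varphi)-\ell_1(\varphi)}\le\norm\varphi_{cb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{CH}, $\varphi=\ip{\pi(\cdot)\xi}{\eta}$ for a permutation representation $\pi$. The weak operator limit $T=\lim_n\pi(g_n)$ is a $0$--$1$ matrix with at most one $1$ in each row and each column. So $TT^*T=T$, and $\ell_1(\varphi)=\ip{TT^*T\xi}{\eta}=\ell_0(\varphi)$.

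(ii) Take $u,v$ as in \eqref{factorization}, with $\sup\norm u\cdot\sup\norm v=\norm\varphi_{cb}$. For a bounded function $w$ on $\Gamma$, with scalar or Hilbert space values, define the weak limits
\[
Pw(x)=\lim_nw(xg_n),\qquad Qw(y)=\lim_nw(yg_n^{-1}).
\]
Then
\[
\lim_n\norm{w(xg_n)-Pw(x)}^2=P(\norm w^2)(x)-\norm{Pw(x)}^2,
\]
and similarly for $Q$. Whenever $y=xg_n$, we have
\[
\ip{Qu(y)}{v(y)}=\ip{u(x)}{Pv(x)}=\ell_0(\varphi)
\]
and
\[
\ip{Qu(y)}{Pv(x)}=d_n:=\lim_l\lim_k\varphi(g_lg_n^{-1}g_k).
\]
Taking $y=e$ shows that $\lim_nd_n=\ip{Qu(e)}{QPv(e)}=\ell_1(\varphi)$. Put $\delta=\ell_0(\varphi)-\ell_1(\varphi)$.

Fix $x$. The vectors $v(xg_n)-Pv(x)$ tend weakly to $0$, so
\[
\delta=\lim_n\ip{Qu(xg_n)-PQu(x)}{v(xg_n)-Pv(x)}.
\]
Fixing $y$ instead gives
\[
\delta=\lim_n\ip{u(yg_n^{-1})-Qu(y)}{Pv(yg_n^{-1})-QPv(y)}.
\]
Hence, at every point of $\Gamma$,
\begin{align}
\abs\delta&\le\bigl(P(\norm{Qu}^2)-\norm{PQu}^2\bigr)^{1/2}\bigl(P(\norm v^2)-\norm{Pv}^2\bigr)^{1/2},\label{first}\\
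\abs\delta&\le\bigl(Q(\norm u^2)-\norm{Qu}^2\bigr)^{1/2}\bigl(Q(\norm{Pv}^2)-\norm{QPv}^2\bigr)^{1/2}.\label{second}
\end{align}

The maps $P$ and $Q$ are positive and unital on $\ell^\infty(\Gamma)$. By the Markov--Kakutani theorem, there is a state $\mu$ on $\ell^\infty(\Gamma)$ with $\mu\circ PQ=\mu$. Let $\nu=\mu\circ P$, so that $\nu\circ Q=\mu$. Put
\begin{align*}
\alpha_0&=\mu(\norm u^2),&\alpha_1&=\nu(\norm{Qu}^2),&\alpha_2&=\mu(\norm{PQu}^2),\\
\beta_0&=\nu(\norm v^2),&\beta_1&=\mu(\norm{Pv}^2),&\beta_2&=\nu(\norm{QPv}^2).
\end{align*}
Apply $\mu$ to \eqref{first} and $\nu$ to \eqref{second}, and add. The Cauchy--Schwarz inequality gives
\begin{align*}
2\abs\delta&\le\sqrt{(\alpha_1-\alpha_2)(\beta_0-\beta_1)}+\sqrt{(\alpha_0-\alpha_1)(\beta_1-\beta_2)}\\
&\le\sqrt{(\alpha_0-\alpha_2)(\beta_0-\beta_2)}\le\norm\varphi_{cb}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The argument for (i) also shows that no fixed depth suffices in Theorem \ref{main}. Let $\Gamma$ be free on $g_1,g_2,\dots$, and let $\varphi$ be the characteristic function of the words of length $2k+1$. Then $\varphi\in\Mcb(\Gamma)$ by \cite{HSS}, and $\ell_j(\varphi)$ is $1$ for $j=k$ and $0$ otherwise.

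Suppose that $\varphi=\ip{\pi(\cdot)\xi}{\eta}$ with $\pi$ layered of depth $r<k$. Put $T=\lim_n\pi(g_n)$, $T'=\lim_n\pi(g_n^{-1})$ and $A=T'T$. Then $\ell_j(\varphi)=\ip{TA^j\xi}{\eta}$. The operator $A$ is block triangular with idempotent diagonal blocks, so $A^{r+1}(1-A)^{r+1}=0$. This gives the contradiction
\[
0=\ip{TA^k(1-A)^{r+1}\xi}{\eta}=1.
\]
\end{remark}

To prove a converse to Lemma \ref{triple}(i), we use the topology of pointwise convergence on $\Z^\Gamma$. For a compact space $X$, let $X^{(j)}$ denote its $j$th derived set: $X^{(0)}=X$, and $X^{(j+1)}$ is the set of accumulation points of $X^{(j)}$.

\begin{lemma}\label{closure}
Let $\Gamma$ be countable, let $\varphi\in\Mcb(\Gamma)$ be integer-valued, and let $A$ be a set of translates of $\varphi$. Then the closure $X$ of $A$ is compact, and $X^{(j)}=\emptyset$ for some $j$. Every point of $X$ is the median of a finite list of elements of $A$ of odd length.
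\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:main}. The space $\Z^\Gamma$ is metrizable, and an infinite star converges to its centre. By Lemma \ref{stars}(i), $\Bcal$ is therefore compact. Moreover, every accumulation point of a subset of $\Bcal$ is the centre of an infinite star in that subset, and is shorter than the members of this star. It follows that $X^{(L+1)}=\emptyset$, and that each point of $X\setminus A$ is the median of $2L+1$ elements of $A$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\Gamma$ be countable and let $\varphi\in\Mcb(\Gamma)$ be integer-valued. Then one of the following holds.
\begin{enumerate}
\item Each level set of $\varphi$ is a Boolean combination of finitely many cosets $Kf$, where each subgroup $K$ is the stabilizer of a median of finitely many translates of $\varphi$.
\item There are a sequence $(g_n)$ in $\Gamma$ and $q\in\Z^\Gamma$ such that the functions $g_n\varphi$ are distinct and form a star with centre $q$, and the functions $g_n^{-1}q$ are distinct. Moreover, there is $a\in\Gamma$ such that $\ell_0(\varphi)\ne\ell_1(\varphi)$ for the sequence $(ag_n)$.
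\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the closure of $\Gamma\varphi$. For a clopen set $W\subseteq X$, put
\[
R(W)=\{g\in\Gamma:g\varphi\in W\}.
\]
The map $R$ preserves Boolean operations, and $R(hW)=hR(W)$. By compactness, membership of $W$ depends on finitely many coordinates. So $\chi_{R(W)}$ is a polynomial in finitely many functions $g\mapsto\varphi(zg)$, and hence lies in $\Mcb(\Gamma)$. We distinguish two cases.

\emph{Case 1: every $q\in X$ has a clopen neighbourhood $W$ such that $\{g^{-1}q:g\in R(W)\}$ is finite.}

Let $q\in X^{(j)}\setminus X^{(j+1)}$, and let $K$ be its stabilizer. By Lemma \ref{closure}, $K$ is a subgroup of the kind allowed in (i). We first construct a clopen set $W_q$ such that $W_q\cap X^{(j)}=\{q\}$ and $R(W_q)$ is a finite union of cosets $Kf$.

Choose $W$ as in the hypothesis, so small that $W\cap X^{(j)}=\{q\}$. Then $R(W)\subseteq KF$ for some finite set $F$. Consequently, for every $h\in K$,
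\begin{equation}\label{isolate}
hW\cap X^{(j)}=\{q\}\qquad\text{and}\qquad R(hW)\subseteq KF.
\end{equation}
Let $Z$ be the closure of $\{\chi_{hR(W)}:h\in K\}$. Lemma \ref{closure}, applied to the function $g\mapsto\chi_{R(W)}(g^{-1})$, shows that $Z$ is compact and has a last nonempty derived set. That set is finite, and it is invariant under left translation by $K$.

By the same lemma, its elements have the form $\chi_{R(W_1)},\dots,\chi_{R(W_t)}$, where each $W_i$ consists of the points lying in more than half of the sets in some finite list of sets $hW$ with $h\in K$. By \eqref{isolate}, each $W_i$ satisfies $W_i\cap X^{(j)}=\{q\}$ and $R(W_i)\subseteq KF$. Put $W_q=W_1\cap\dots\cap W_t$. Then $R(W_q)$ is left $K$-invariant and contained in $KF$, as required.

We now show by induction on $j$ that $R(W)$ is a Boolean combination as in (i) whenever $W$ is clopen and disjoint from $X^{(j)}$. For $j=0$ the set $W$ is empty. If $W$ is disjoint from $X^{(j+1)}$, then $W\cap X^{(j)}$ is finite by compactness. The symmetric difference of $W$ and $\bigcup_{q\in W\cap X^{(j)}}W_q$ is disjoint from $X^{(j)}$, and this gives the inductive step. Since some $X^{(j)}$ is empty, the conclusion holds for all clopen sets. Taking $W=\{q\in X:q(e)=c\}$ for $c\in\Z$ proves (i).

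\emph{Case 2: some $q\in X$ has no such neighbourhood.}

We can then choose $g_n$ inductively so that $g_n\varphi\to q$ and the functions $g_n^{-1}q$ are distinct from one another and from $\varphi$. In particular $g_n\varphi\ne q$. By Lemma \ref{stars}(i), after passing to a subsequence, the $g_n\varphi$ are distinct and form a star. Its centre is necessarily $q$.

Let $q\in X^{(j)}\setminus X^{(j+1)}$. The derived sets are closed and $\Gamma$-invariant. Since the $g_n^{-1}q$ are distinct, the point $q'=\lim_ng_n^{-1}q$ lies in $X^{(j+1)}$. Hence so does $q''=\lim_lg_lq'$. Thus $q(a)\ne q''(a)$ for some $a\in\Gamma$. But
\[
q(a)=\lim_n\varphi(ag_n)\qquad\text{and}\qquad q''(a)=\lim_l\lim_n\lim_k\varphi(ag_lg_n^{-1}g_k),
\]
and these are $\ell_0(\varphi)$ and $\ell_1(\varphi)$ for the sequence $(ag_n)$. This proves (ii).
\end{proof}

Combining the proposition with Lemma \ref{triple} gives the exact threshold.

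\begin{theorem}\label{two}
For every $\gamma<2$ there is an integer $M$ with the following property. If $\Gamma$ is a locally compact group and $\varphi\in\Mcb(\Gamma)$ is integer-valued with $\norm\varphi_{cb}\le\gamma$, then $\varphi$ is a signed sum of at most $M$ characteristic functions of open cosets.

In particular, if $\norm{\chi_E}_{cb}<2$, then $E$ lies in the open coset ring. On every discrete group containing a non-abelian free subgroup, there is an idempotent of norm exactly $2$ that is not in $\FSa(\Gamma)$.
\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ is countable and discrete. Alternative (ii) of Proposition \ref{dichotomy} would give a sequence for which $\ell_0(\varphi)$ and $\ell_1(\varphi)$ are distinct integers. This is impossible by Lemma \ref{triple}(ii). So alternative (i) holds.

The general statement follows by compactness. If it fails, there are groups $\Gamma_n$ and integer-valued functions $\varphi_n$, with $\norm{\varphi_n}_{cb}\le\gamma$, such that $\varphi_n$ is not a signed sum of $n$ or fewer characteristic functions of open cosets. The values lie in $\{-1,0,1\}$, so we may regard $(\Gamma_n,\varphi_n)$ as an abstract group with three distinguished subsets. Let $(\Gamma,\varphi)$ be a countable elementary substructure of the ultraproduct of these structures along $\Ucal$. Every finite submatrix of $(\varphi(x^{-1}y))$ occurs as a submatrix of some $(\varphi_n(x^{-1}y))$. Hence $\norm\varphi_{cb}\le\gamma$, and $\varphi$ satisfies Proposition \ref{dichotomy}(i).

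Fix the Boolean expressions that occur there, and the number of translates in each median. The assertion that there exist translates and coset representatives for which these expressions give the level sets is a first-order sentence. By \L o\'s's theorem, it holds for infinitely many $(\Gamma_n,\varphi_n)$. The subgroups of $\Gamma_n$ that it provides are open, since the translates of $\varphi_n$ have open stabilizers. A nonempty intersection of open cosets is an open coset. So expanding the Boolean expressions writes each of these $\varphi_n$ as a signed sum of characteristic functions of open cosets, with the number of terms bounded independently of $n$. This is a contradiction.

For the last assertion, let $E=\{g_1,g_2,\dots\}$ freely generate a subgroup of $\Gamma$. The bipartite graph that joins $x$ to $y$ when $x^{-1}y\in E$ is a forest. Choose a root in each component. The pairs $(x,y)$ in which $y$ is the parent of $x$ form a matrix with at most one $1$ in each row. The remaining edges form a matrix with at most one $1$ in each column. Both matrices are blocky, so $\norm{\chi_E}_{cb}\le2$. Since $\ell_0(\chi_E)=1$ and $\ell_1(\chi_E)=0$, Lemma \ref{triple} shows that $\norm{\chi_E}_{cb}=2$ and $\chi_E\notin\FSa(\Gamma)$.
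\end{proof}

\section{Groups for which all idempotents of $\Mcb(\Gamma)$ lie in $\FSa(\Gamma)$}

\noindent Here $\Gamma$ is discrete. Following Pisier \cite{pisier95}, we call $E\subseteq\Gamma$ an \emph{$L$-set} if the relation
\[
\{(x,y)\in\Gamma\times\Gamma:x^{-1}y\in E\}
\]
is the union of a set with boundedly many points in each row and a set with boundedly many points in each column. The matrix of such a relation is a finite sum of blocky matrices, so $\chi_E\in\Mcb(\Gamma)$. An $L$-set of a subgroup is an $L$-set of $\Gamma$, as one sees by treating each left coset separately.

Infinite $L$-sets are the classical source of idempotents outside $\FSa(\Gamma)$. We show that a group with any such idempotent already has one of this kind.

\begin{theorem}\label{Lsets}
For a discrete group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every idempotent of $\Mcb(\Gamma)$ is the characteristic function of a set in the coset ring.
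\item Every integer-valued element of $\Mcb(\Gamma)$ belongs to $\FSa(\Gamma)$.
\item $\Gamma$ contains no infinite $L$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). This is Theorem \ref{CH}.

(i)$\Rightarrow$(iii). Suppose that $E$ is an $L$-set containing distinct elements $g_1,g_2,\dots$. By (i) and Lemma \ref{triple}(i), we have $\ell_1(\chi_E)=\ell_0(\chi_E)=1$. So for some $l$ there are infinitely many $n$ such that $g_lg_n^{-1}g_k\in E$ for $\Ucal$-almost all $k$. Using rows $g_ng_l^{-1}$ and columns $g_k$, we find that the relation $x^{-1}y\in E$ contains $t\times t$ rectangles for every $t$. This is impossible, since the relation of an $L$-set has $O(t)$ points in such a rectangle.

(iii)$\Rightarrow$(ii). Suppose that $\varphi\in\Mcb(\Gamma)$ is integer-valued and not in $\FSa(\Gamma)$. Then $\varphi$ is an unbounded functional on the group ring, for the norm of $C^*(\Gamma)$. Countably many elements of the group ring witness this, and the full $C^*$-algebra of a subgroup embeds isometrically in $C^*(\Gamma)$. After passing to a subgroup, we may therefore assume that $\Gamma$ is countable.

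Alternative (i) of Proposition \ref{dichotomy} fails, so there are $g_n$ and $q$ as in alternative (ii). The $g_n$ are distinct. We claim that $E=\{g_1,g_2,\dots\}$ is an $L$-set. With the notation of Section \ref{sec:main}, divide the pairs $(x,y)$ with $y=xg_n$ into two classes, according to whether or not
\begin{equation}\label{orient}
xq\prec y\varphi .
\end{equation}

Fix $x$. The functions $xg_n\varphi$ form a star in $\Bcal$ with centre $xq$. By Lemma \ref{stars}(iii), \eqref{orient} fails for at most $m$ values of $n$.

Now fix $y$. The functions $xq=yg_n^{-1}q$ are distinct as $n$ varies. By Lemma \ref{stars}(ii), \eqref{orient} holds for at most $m$ values of $n$.

Thus one class has at most $m$ points in each row, and the other has at most $m$ points in each column. So $E$ is an infinite $L$-set.
\end{proof}

By a theorem of Bo\.zejko \cite{bozejko}, the algebras $\Mcb(\Gamma)$ and $\FSa(\Gamma)$ of a discrete group coincide only when $\Gamma$ is amenable. Their idempotents can coincide more often.

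\begin{corollary}
There is a non-amenable discrete group $\Gamma$ such that every idempotent of $\Mcb(\Gamma)$ comes from the coset ring.
\end{corollary}

\begin{proof}
Let $T_1(\Gamma)$ be the space of Littlewood functions, that is, functions $f$ for which the matrix $(f(x^{-1}y))$ is the sum of a matrix with rows bounded in $\ell^1$ and a matrix with columns bounded in $\ell^1$. Gerasimova, Gruber, Monod and Thom \cite{GGMT} construct a non-amenable group with $T_1(\Gamma)\subseteq\ell^p(\Gamma)$ for some finite $p$. The characteristic function of an $L$-set lies in $T_1(\Gamma)$. So every $L$-set of this group is finite, and Theorem \ref{Lsets} applies.
\end{proof}

\end{document}
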